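# Zeros of the influence functional and the size of anharmonic corrections to Feynman–Vernon theory, with applications to the generating function of heat

Claude

*Autonomous unpublished manuscript*

## Abstract

The Feynman–Vernon action of an anharmonic bath is an infinite series whose kernels are cumulants of bath correlation functions. We show that the size of the terms beyond second order is governed by the nearest complex zero of the influence functional. If there is no zero for paths of size less than $R$, the kernel of order $n$ is at most $n!\,\sigma^2(CL/R)^{n-2}$. Here $\sigma^2$ is the variance of the bath coupling operator, $C$ is an absolute constant, and $L$ is a logarithm that cannot be removed. Nothing else is assumed about the structure or the state of the bath. We obtain explicit error bounds for truncations of every order, for both the dynamical map and the generating function of heat, without weak coupling. We also show that the series cannot terminate beyond second order, and that every non-trivial higher-order truncation violates positivity for some system.

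## 1. Introduction

Most non-perturbative work on open quantum systems takes the environment to be a set of harmonic oscillators. The influence functional is then the exponential of a quadratic action [1]. Aurell, Kawai and Goyal [2] rederived this theory with super-operators and used the derivation in two ways. They showed that the generating function of heat follows from a time shift in the kernels. They also showed that each cumulant of an anharmonic bath is the kernel of a higher-order term in the action. Their series is formal, and they left open when its higher terms become comparable to the quadratic one.

The answers known to us rely on special structure. For a bath of many independent components, the higher cumulants are suppressed by powers of the number of components [3, 4, 6]. Convergence to a harmonic bath has been proved for identical components [5]. Non-perturbative error bounds are available for comparing two baths that are both Gaussian [7–9]. For lattice systems with decaying correlations there are Gaussian approximation bounds for a single observable [10].

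For one classical random variable there is a theory that needs no such structure. A zero-free region of the generating function forces all cumulants to be small compared with the variance [11, 12]. This extends to commuting variables by taking linear combinations. That route is closed for a quantum bath, because the coupling operators at different times do not commute and the influence functional contains only their time-ordered exponentials.

In this paper we prove the quantum, multi-time result, with the same optimal logarithm as in the classical case and with constants independent of the number of times. The proof uses only positivity and causality of the influence functional.

Section 2 summarizes the expansion and Section 3 states the results. Section 4 derives the bound on the kernels, Section 5 applies it to the dynamics and to heat, and Section 6 treats terminating series. Section 7 gives examples and shows optimality. Section 8 discusses antecedents and assumptions. Three appendices contain supporting arguments.

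## 2. The influence functional of a general bath: a brief summary

We set $\hbar=1$ and use the interaction picture. System and bath start in a product state and are coupled by $X(s)\otimes Y(s)$ for $0\le s\le t$. The system may have any dimension and any driving. Its operator $X(s)$ is bounded, Hermitian and piecewise continuous, and it enters our bounds only through

$$\tau=\int_0^t\|X(s)\|\,ds .$$

The bath state $\rho$ is arbitrary, and $\langle O\rangle=\operatorname{tr}\rho O$. The operator $Y(s)$ is bounded, Hermitian and continuous on a time interval $I$. Its mean can be moved into the system Hamiltonian, so we take $\langle Y(s)\rangle=0$ and $\langle Y(s)^2\rangle\le\sigma^2$, with $\sigma>0$.

Let $I$ contain $[0,t]$ and $[\nu,t+\nu]$. Let $U_\nu$ be the propagator generated by $X(s)\otimes Y(s+\nu)$, and put

$$\mathcal M_\nu=\operatorname{tr}_B\big[U_\nu(\bullet\otimes\rho)U_0^\dagger\big].$$

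For $\nu=0$ this is the dynamical map. If $Y(s)$ evolves with a bath Hamiltonian $H_B$ that commutes with $\rho$, then $U_\nu=e^{i\nu H_B}U_0e^{-i\nu H_B}$. In that case $\operatorname{tr}\mathcal M_\nu(\rho_S)$ is the generating function of the energy change of the bath [2].

A family of kernels $\mathsf A=(\mathsf A_{pq})_{p,q\ge0}$ defines the super-operator

$$\mathcal M[\mathsf A]=\sum_{p,q}(-i)^pi^q\int \mathsf A_{pq}(s;u)\,X(s_1)\cdots X(s_p)\bullet X(u_q)\cdots X(u_1)\,ds\,du ,$$

where $t>s_1>\dots>s_p>0$ and $t>u_1>\dots>u_q>0$. We multiply two families by summing over all ways of dividing the arguments between the two factors. For scalar paths this is the ordinary product of functionals.

The Dyson series reads $\mathcal M_\nu=\mathcal M[\mathsf F]$, where

$$\mathsf F_{pq}=\big\langle Y(u_q)\cdots Y(u_1)\,Y(s_1+\nu)\cdots Y(s_p+\nu)\big\rangle .$$

The relation between moments and ordered cumulants $G_n$ is $\mathsf F=\exp\sum_{n\ge2}\Phi_n$. The term $\Phi_n$ consists of the kernels

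$$G_n(u_q,\dots,u_1,s_1+\nu,\dots,s_p+\nu),\qquad p+q=n. \tag{1}$$

This is the series of [2], with the time shift present at every order. For any $\nu$, the arguments in (1) first increase and then decrease. We call such sequences *contour ordered*, allowing ties. The truncation of order $K$ is

$$\mathcal M^{(K)}_\nu=\mathcal M\big[e^{\Phi_2+\dots+\Phi_K}\big].$$

The case $K=2$ is Feynman–Vernon theory with the pair correlation function of the actual bath.

We shall study the kernels through time-sliced paths. For times $t_1\le\dots\le t_m$ in $I$, write $Y_j=Y(t_j)$ and

$$F(z,w)=\big\langle e^{w_1Y_1}\cdots e^{w_mY_m}\,e^{z_mY_m}\cdots e^{z_1Y_1}\big\rangle,\qquad z,w\in\mathbb C^m. \tag{2}$$

Physical paths have $z=-ix$ and $w=i\tilde x$, where the real numbers $x_j,\tilde x_j$ are the areas of short pulses on the forward and backward branches. Every contour-ordered $G_n$ is the coefficient of a product of $n$ distinct variables in some $\log F$.

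Say that $z$ *ends by* $j$ if $z_l=0$ for $l>j$. The functional (2) has two properties.

**(P) Positivity.** $F(z,\bar z)>0$ and $|F(z,w)|^2\le F(z,\bar z)F(\bar w,w)$.

**(C) Causality.** If $z$ and $w$ end by $j$, then $F$ depends on $z_j,w_j$ only through $z_j+w_j$.

The first is the Cauchy–Schwarz inequality. The second holds because the two innermost exponentials combine.

## 3. Bounds on the higher-order terms

Let $\|z\|=\sum_j|z_j|$ and $\mathbb B_R=\{z:\|z\|<R\}$. We call $R$ a *zero-free radius* if no functional (2) vanishes on $\mathbb B_R\times\mathbb B_R$. Since this domain is convex and balanced, the condition says exactly that the series for the action, summed order by order, converges there.

Suppose also that all these functionals satisfy $|F|\le e^M$ on that domain. One can always take $M=2R\sup_s\|Y(s)\|$. Define

$$L=\log\Big(e+\frac{M}{\sigma^2R^2}\Big).$$

Below, $C$ and $c$ denote positive absolute constants.

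**Theorem 1.** *Let $R$ be a zero-free radius and put $R_*=cR/L$, with $c$ sufficiently small. For all $n\ge3$ and all contour-ordered times in $I$,*

$$|G_n(t_1,\dots,t_n)|\le n!\,\sigma^2R_*^{\,2-n}. \tag{3}$$

*Conversely, if (3) holds with some number in place of $R_*$, then half of that number is a zero-free radius.*

Cauchy's estimate alone would give a bound proportional to $M$, which is typically extensive in the size of the bath. In (3) the prefactor is the true variance, and $M$ survives only inside a logarithm.

To state the consequence for the dynamics we use the diamond norm $\|\cdot\|_\diamond$. This is the induced trace norm when the system may be entangled with an arbitrary ancilla.

**Theorem 2.** *Let $\tau\le R_*/4$ and $\varepsilon=16\sigma^2\tau^3/R_*$. For every system and every $K\ge2$,*

$$\|\mathcal M_\nu-\mathcal M_\nu^{(K)}\|_\diamond\le\varepsilon\,e^{\varepsilon}\Big(\frac{2\tau}{R_*}\Big)^{K-2}. \tag{4}$$

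*The error of Feynman–Vernon theory also satisfies*

$$\|\mathcal M_\nu-\mathcal M_\nu^{(2)}\|_\diamond\le 32\,\sigma^2\tau^3/R_* . \tag{5}$$

The quadratic term has natural size $\sigma^2\tau^2$, and this is allowed to be large. Each further order costs a factor $2\tau/R_*$. The higher terms therefore cannot reach the scale of the quadratic term until $\tau$ is of order $R/L$. Beyond the largest zero-free radius, the series diverges for some complex path. This locates the crossover asked about in [2], up to a logarithm.

The third result concerns actions that converge for all paths. It assumes no underlying operators.

**Theorem 3.** *Let $\varphi$ be entire on $\mathbb C^m\times\mathbb C^m$ with $\varphi(0,0)=0$. Suppose that $e^\varphi$ satisfies (C) and is a positive-definite kernel on physical paths. Let $M(R)$ be the supremum of $\operatorname{Re}\varphi$ on $\mathbb B_R\times\mathbb B_R$. If*

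$$\liminf_{R\to\infty}R^{-1}\log\big(e+M(R)\big)=0, \tag{6}$$

*then $\varphi$ is a polynomial of degree at most two. In particular, every polynomial action with these properties is quadratic.*

*Moreover, suppose a bath has a non-zero contour-ordered $G_n$ with times in $[0,t]$ and $3\le n\le K$. Then $\mathcal M_0^{(K)}$ fails to be a positive map for some finite-dimensional driven system.*

## 4. Derivation of the bound on the kernels

We prove the following statement, which involves only (P) and (C).

**Proposition.** *Let $\varphi$ be holomorphic on $\mathbb B_R\times\mathbb B_R$ with $\operatorname{Re}\varphi\le M$, and let $e^\varphi$ satisfy (P) and (C). Suppose that $\varphi$ and its gradient vanish at the origin, and that $\partial_{z_j}^2\varphi(0,0)\le\sigma^2$ for all $j$. Put $r=R/(256L)$. Then each homogeneous part of $\varphi$ satisfies*

$$|\varphi_n|\le C\sigma^2r^2\quad\text{on }\mathbb B_r\times\mathbb B_r. \tag{7}$$

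We repeatedly use the Borel–Carathéodory inequality, applied on complex lines through the origin. If $\operatorname{Re}f\le A$ on a convex balanced domain $D$, then $|f_n|\le2(A-\operatorname{Re}f(0))$ on $D$ for $n\ge1$. Consequently

$$|f-f(0)|\le\frac{2\theta}{1-\theta}\big(A-\operatorname{Re}f(0)\big)\quad\text{on }\theta D,\qquad 0<\theta<1.$$

In particular $|\varphi|\le6M$ on $\mathbb B_{3R/4}\times\mathbb B_{3R/4}$.

By (P), $\varphi(z,\bar z)$ is real and

$$2\operatorname{Re}\varphi(z,w)\le\varphi(z,\bar z)+\varphi(\bar w,w). \tag{8}$$

Set $\delta=Me^{-R/(16r)}=Me^{-16L}$. Since $M\le\sigma^2R^2e^L$ and $e^{15L}\ge(256L)^2$ for $L\ge1$, we have

$$\delta\le\sigma^2r^2. \tag{9}$$

### 4.1 One time

Let $z$ end by $j$, with $\|z\|\le R/4$, and let $e_j$ be the $j$-th unit vector. Define

$$k_{j,z}(\zeta)=\varphi(z+\zeta e_j,\bar z)-\varphi(z,\bar z),\qquad|\zeta|<R/2 .$$

For a bath, this is the cumulant generating function of $Y_j$ in the normalized state prepared by the complex path $z$. It vanishes at zero and is bounded by $12M$.

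For real $\xi$ and $\eta$, apply (8) to the pair

$$\big(z+(\xi/2+i\eta)e_j,\ \bar z+(\xi/2)e_j\big)$$

and use (C). This shows that $k=k_{j,z}$ is real on the real axis and that

$$\operatorname{Re}k(\xi+i\eta)\le k(\xi). \tag{10}$$

Such functions are called ridge functions. We need the following version of the classical estimate of [11, 12], proved in Appendix A.

**Lemma 1.** *Let $k$ be holomorphic and bounded by $12M$ in $|\zeta|<R/2$. Suppose it is real on the real axis, vanishes at zero and satisfies (10). Then $k''(0)\ge0$, and the quantity $S(k)=r|k'(0)|+r^2k''(0)$ obeys*

$$\sup_{|\zeta|\le r}|k(\zeta)|\le C\big(S(k)+\delta\big),\qquad S(k)\le C\big(|k(ir)|+\delta\big).$$

We write $S_j(z)=S(k_{j,z})$. It measures the mean and variance of $Y_j$ after the path $z$.

### 4.2 Two times

The next lemma replaces the linear combinations of the commutative theory. It says that a short pulse at one time changes the mean and variance at a later time only by a controlled amount.

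**Lemma 2.** *Let $l\le j$, let $z$ end by $l$, and let $\|z\|\le r$. Put $W=S_l(z)+S_j(z)+\delta$. For complex $a$ with $|a|\le r/16$,*

$$|S_j(z+ae_l)-S_j(z)|\le CW|a|/r .$$

*Proof.* Consider

$$f(a,b,\zeta)=\varphi(z+ae_l+\zeta e_j,\ \bar z+be_l)-\varphi(z,\bar z).$$

By (C), $f(a,b,0)=k_{l,z}(a+b)$. Also $f(0,0,\zeta)=k_{j,z}(\zeta)$. Lemma 1 therefore gives

$$|f(a,b,0)|\le CW\quad(|a|,|b|\le r/2),\qquad |f(0,0,ir)|\le CW. \tag{11}$$

From (8), using (C) at the index $j$,

$$2\operatorname{Re}f(a,b,\zeta)\le f(a,\bar a,2\operatorname{Re}\zeta)+f(\bar b,b,0). \tag{12}$$

First take $\zeta=ir$. The right side of (12) then does not involve the later pulse, and (11) gives $\operatorname{Re}f(a,b,ir)\le CW$ for $|a|,|b|\le r/2$. Apply Borel–Carathéodory in $(a,b)$, using the second bound in (11) at the centre. This yields

$$|f(a,b,ir)|\le CW\qquad(|a|,|b|\le r/4).$$

Next set $b=\bar a$. We have

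$$f(a,\bar a,\zeta)-f(a,\bar a,0)=k_{j,\,z+ae_l}(\zeta), \tag{13}$$

which is again a ridge function. Its value at $ir$ has just been bounded by $CW$. The two inequalities of Lemma 1, together with (11), then give

$$|f(a,\bar a,\zeta)|\le CW\qquad(|a|\le r/4,\ |\zeta|\le r).$$

Now return to (12) with general complex $\zeta$. It gives $\operatorname{Re}f\le CW$ for $|a|,|b|\le r/4$ and $|\zeta|\le r/2$. Since $f(0,0,0)=0$, Borel–Carathéodory gives $|f|\le CW$ on the polydisc of radius $r/8$.

By Cauchy's estimates, the functions $r^s\partial_\zeta^sf(a,b,0)$, $s=1,2$, have gradient at most $CW/r$ for $|a|,|b|\le r/16$. By (13), their values at $b=\bar a$ are $r^sk^{(s)}_{j,z+ae_l}(0)$. This proves the lemma. ∎

### 4.3 Any number of times

Fix $z\in\mathbb B_r$ and build it from zero in chronological order. We switch on $z_1$, then $z_2$, and so on, moving along straight segments in steps $ae_l$ with $|a|\le r/16$. The lengths $|a|$ add up to $\|z\|<r$.

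While coordinate $l$ is being switched on, the current path $z'$ ends by $l$. Put

$$\Gamma=\delta+\max_{j\ge l}S_j(z').$$

Initially $\Gamma\le2\sigma^2r^2$, by (9) and the hypotheses at the origin. By Lemma 2, one step multiplies $\Gamma$ by at most $1+C|a|/r$. Passing from $l$ to $l+1$ cannot increase it. Hence $\Gamma\le2e^C\sigma^2r^2$ throughout, however many steps there are.

By (C), one step changes $\varphi(z',\bar z')$ by $k_{l,z'}(2\operatorname{Re}a)$. Lemma 1 and the Schwarz lemma bound this change by $C\Gamma|a|/r$. Summing over the steps gives

$$\varphi(z,\bar z)\le C\sigma^2r^2\qquad(z\in\mathbb B_r).$$

By (8), $\operatorname{Re}\varphi\le C\sigma^2r^2$ on all of $\mathbb B_r\times\mathbb B_r$. The coefficient form of Borel–Carathéodory now gives (7). ∎

*Proof of Theorem 1.* Apply the Proposition to $\varphi=\log F$. Extract the coefficient of a product of $n$ distinct variables by integrating over circles of radius tending to $r/n$. This gives

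$$|G_n|\le C\sigma^2r^2(n/r)^n\le C\,n!\,e^n\sigma^2r^{2-n}.$$

For $n\ge3$ the factor $Ce^n$ is absorbed by taking $R_*$ to be a small absolute multiple of $r$.

For the converse, note that

$$|\varphi_n(z,w)|\le\sup|G_n|\,\frac{(\|z\|+\|w\|)^n}{n!},$$

with the supremum over contour-ordered times. Under (3) the series converges for $\|z\|+\|w\|<R_*$. There $F=e^\varphi\ne0$. ∎

## 5. The dynamical map and the generating function of heat

Give kernel families the norm

$$\|\mathsf A\|=\sum_{p,q}\frac{\tau^{p+q}}{p!\,q!}\sup|\mathsf A_{pq}| .$$

It is submultiplicative, so the families of finite norm form a commutative Banach algebra. Clearly $\|\mathcal M[\mathsf A]\|_\diamond\le\|\mathsf A\|$.

By (1) and (3), for $n\ge3$,

$$\|\Phi_n\|\le\sigma^2R_*^2\,(2\tau/R_*)^n .$$

For $\tau\le R_*/4$ it follows that

$$\sum_{n>K}\|\Phi_n\|\le\varepsilon\,(2\tau/R_*)^{K-2}. \tag{14}$$

The quadratic term need not be small, but it costs nothing. Appendix B shows that

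$$\big\|\mathcal M[\mathsf F\mathsf A]\big\|_\diamond\le\|\mathsf A\|,\qquad\big\|\mathcal M[e^{\Phi_2}\mathsf A]\big\|_\diamond\le\|\mathsf A\|. \tag{15}$$

Put $\mathsf R=\sum_{n\ge3}\Phi_n$ and $\mathsf R_K=\sum_{n=3}^K\Phi_n$. Both have norm at most $\varepsilon$. Therefore

$$\|\mathcal M_\nu-\mathcal M^{(K)}_\nu\|_\diamond\le\|e^{\mathsf R}-e^{\mathsf R_K}\|\le e^\varepsilon\|\mathsf R-\mathsf R_K\|.$$

With (14) this proves (4).

For $K=2$ the middle expression is at most $e^\varepsilon-1$. By (15) both maps have norm at most one, so the error is also at most $2$. Since $\min(2,e^\varepsilon-1)\le2\varepsilon$, we obtain (5). This proves Theorem 2. ∎

If the same $R$ and $M$ work on the whole time axis, (5) is uniform in $\nu$. Let $\int e^{i\nu E}d\mu(\nu)$ be any function of the heat $E$, with $\mu$ of total variation one. Its expectation then differs from the harmonic prediction by at most $32\sigma^2\tau^3/R_*$.

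## 6. The series does not terminate

We now prove Theorem 3. By Appendix C, positivity on physical paths implies (P) for complex paths.

By (C) and (P), the linear part of $\varphi$ is $\sum_jm_j(z_j+w_j)$ with real $m_j$. Subtracting it preserves both properties and changes $M(R)$ by $O(R)$. Choose $\sigma^2>0$ larger than all the numbers $\partial_{z_j}^2\varphi(0,0)$.

By (6), $r=R/(256L)$ tends to infinity along a sequence of radii. The bound (7) and homogeneity give $|\varphi_n|\le C\sigma^2r^{2-n}$ on $\mathbb B_1\times\mathbb B_1$. Hence $\varphi_n=0$ for $n\ge3$. Every polynomial satisfies (6).

For the last assertion, choose a slicing that contains the non-zero cumulant. The truncated action $\varphi^{(K)}=\varphi_2+\dots+\varphi_K$ is a polynomial of degree at least three. It satisfies (C), because (C) holds order by order. So its exponential is not positive definite. There are therefore real paths $x^1,\dots,x^d$ for which the Hermitian matrix

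$$\exp\varphi^{(K)}(-ix^\alpha,ix^\beta)$$

has a negative eigenvalue.

Take a $d$-level system with diagonal $X(s)$, whose $\alpha$-th entry consists of narrow pulses of areas $x_j^\alpha$ at the times $t_j$. Then $\mathcal M_0^{(K)}$ acts by entrywise multiplication. The kernels are continuous, so the multiplying matrix tends to the one above as the pulses narrow. For sufficiently narrow pulses, the uniform superposition is thus mapped to a non-positive operator. ∎

Condition (6) cannot be weakened to a finite lower limit. A centred Poisson variable has $\varphi=e^\zeta-1-\zeta$, with $\zeta=\sum_j(z_j+w_j)$, and here $\log M(R)\sim2R$.

## 7. Examples

### 7.1 A Fermi gas with fixed particle number

Take $N$ free fermions in the canonical Gibbs state of a one-particle Hamiltonian $h$ on $\mathbb C^d$. Let $Y$ be $\sum y_{\alpha\beta}c_\alpha^\dagger c_\beta$ minus its mean, with $\|y\|\le\lambda$. The canonical state is not quasi-free, so Wick's theorem is not available even for the fermion operators.

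Up to a non-vanishing factor, $F$ is the trace of $A=e^{-\beta h/2}ge^{-\beta h/2}$ acting on the $N$-th antisymmetric power. Here $g$ is the one-particle version of the product in (2), so

$$\|g-1\|\le e^{\lambda(\|z\|+\|w\|)}-1 .$$

For $R=(\log2)/(2\lambda)$ this is less than one. Then $A$ has positive-definite Hermitian part, and its eigenvalues $\mu_i$ lie in the open right half-plane.

The trace is the $N$-th elementary symmetric polynomial of the $\mu_i$. It is proportional to the $(d-N)$-th derivative of $\prod_i(x+\mu_i)$ at $x=0$, which is non-zero by the Gauss–Lucas theorem.

Thus $R$ is a zero-free radius for all times and temperatures. Since $\|Y\|\le2N\lambda$, we may take $M=4N\lambda R$. With $\Lambda=\log(e+N\lambda^2/\sigma^2)$, Theorem 2 gives

$$\|\mathcal M_\nu-\mathcal M_\nu^{(2)}\|_\diamond\le C\sigma^2\lambda\tau^3\Lambda\qquad\text{whenever }\lambda\tau\Lambda\le c. \tag{16}$$

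Cauchy's estimate would give $N\lambda^3\tau^3$ instead. The improvement matters in a degenerate gas, where Pauli blocking can make $\sigma^2$ much smaller than $N\lambda^2$.

### 7.2 An interacting ferromagnet

Let $\vec s_j$ be the Pauli vectors of $N$ spins, and take

$$H_B=H_0-h\sum_js_j^z,\qquad H_0=-\sum_{j<k}J_{jk}\,\vec s_j\cdot\vec s_k,$$

with arbitrary $J_{jk}\ge0$ and $h>0$. The bath is in its Gibbs state. Let $Y$ be $\lambda\sum_j\vec n\cdot\vec s_j$ minus its mean, with $\vec n$ a unit vector.

Since $H_0$ commutes with every $A^{\otimes N}$, $F$ equals $\operatorname{tr}(e^{-\beta H_0}A^{\otimes N})$ up to a non-vanishing factor. Here $A=e^{\beta hs^z}g\in SL(2,\mathbb C)$, and $g$ is the one-spin version of the product in (2). This trace is continuous and invariant under conjugation of $A$. It therefore equals

$$Z(\zeta)=\operatorname{tr}\,e^{-\beta H_0+\zeta\sum_js_j^z},\qquad 2\cosh\zeta=\operatorname{tr}A .$$

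The Lee–Yang theorem for Heisenberg ferromagnets [13] states that $Z(\zeta)\neq0$ if $\operatorname{Re}\zeta\ne0$, that is, if $\cosh\zeta\notin[-1,1]$. We have $|\cosh\zeta-\cosh\beta h|\le\|g-1\|\cosh\beta h$. Hence

$$R=\frac{\log(2-\operatorname{sech}\beta h)}{2\lambda}$$

is a zero-free radius. So (16) holds on every graph and at every positive temperature, with constants depending only on $\beta h$.

### 7.3 The logarithm is necessary

Let $Y=\lambda\sum_{\alpha=1}^N(n_\alpha-p)$ be constant in time. The $n_\alpha\in\{0,1\}$ are independent occupation numbers with mean $p\le1/4$. Put $\ell=\log[(1-p)/p]$.

The zeros of $F$ occur where $\lambda\sum_j(z_j+w_j)$ equals $\ell$ plus an odd multiple of $i\pi$. We may therefore take $R=\ell/(2\lambda)$ and $M=N\ell$. Since $\sigma^2=N\lambda^2p(1-p)$, we find $L\le C\ell$, and $L\to\infty$ as $p\to0$. On the other hand,

$$G_3=\sigma^2\lambda(1-2p)\ge c\,\sigma^2L/R .$$

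So (3) is attained for $n=3$, up to a constant.

Now couple a qubit through $X\propto|1\rangle\langle1|$. Its coherence is multiplied by $\langle e^{-i\tau Y}\rangle$, whereas Feynman–Vernon theory gives $e^{-\sigma^2\tau^2/2}$. The difference has modulus $G_3\tau^3/6+O(\tau^4)$. Hence (5) is also optimal up to a constant.

## 8. Discussion

We have turned the series of [2] into a controlled approximation for the reduced dynamics and for heat. Its small parameter is $\tau L/R$, where $R$ is the radius within which the series converges at all.

Several ingredients have antecedents. Normal approximation from zero-free regions was developed by Lebowitz, Pittel, Ruelle and Speer [14]. The sharp form, with the variance as prefactor and a logarithmic loss, is due to Michelen and Sahasrabudhe [11]. Eremenko and Fryntov [12] gave a related stability theorem for ridge functions. Lemma 1 and the reflection argument behind it belong to that theory. Resumming the Gaussian part into unitary evolution, as in (15), is the mechanism of [7–9]. The new steps are Lemma 2 and its chronological iteration, which carry the estimate to non-commuting operators at arbitrarily many times.

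For one variable, Theorem 3 is the theorem of Marcinkiewicz [15] in the form due to Ostrovskii [16]. Robinson [17] and Baumann and Hegerfeldt [18] proved non-commutative versions. They assume that high cumulants vanish in every operator ordering, whereas an action contains only the contour-ordered ones.

The difference is real. For two oscillators in their ground states, let $Y_1=q\otimes|0\rangle\langle0|$ and $Y_2=1\otimes q$. Then (2) is Gaussian, yet $\langle Y_2Y_1Y_1Y_2\rangle=0$ violates Wick's theorem.

Amoretti and Brattan [19] recently used positivity to exclude polynomial non-Gaussian noise in Schwinger–Keldysh actions. Theorem 3 also excludes nonlinear response vertices, which vanish when the two paths are opposite. It concerns linear coupling with continuous kernels. A local potential such as $\int(Q^3-\tilde Q^3)\,ds$ violates (C) and belongs to the action of the system.

We close with the assumptions. The system and the bath start in a product state, and a zero-free radius must be supplied for the bath at hand. Independence, locality, decay of correlations and equilibrium are not needed. Boundedness of $Y$ is used for the dynamical statements. Theorem 1 holds for unbounded self-adjoint couplings whenever (2) continues from physical paths to a zero-free holomorphic function bounded by $e^M$. In that case the kernels are defined as Taylor coefficients, and Appendix C supplies (P).

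The main limitation is that paths are measured by $\tau$, so the bounds gain nothing from a short bath memory. We have not obtained a version with errors linear in time for rapidly mixing baths.

## Appendix A. Proof of Lemma 1

Let $h=\operatorname{Re}k$ and $v=\operatorname{Im}k'=-\partial_\eta h$, as functions of $\zeta=\xi+i\eta$. We first show that $v$ is almost non-negative just above the real axis. Note that $r\le R/64$.

Fix $0<a\le4r$. On the rectangle $|\xi|\le R/4$, $0\le\eta\le a$, consider the harmonic function

$$D(\xi,\eta)=h(\xi,\eta)-h(\xi,2a-\eta).$$

It vanishes on the top edge, and it is non-negative on the bottom edge by (10). On the vertical edges, Cauchy's estimate for $k'$ gives $D\ge-A(a-\eta)$ with $A=CM/R$.

The harmonic function

$$B(\xi,\eta)=Aa\,\sin\frac{\pi(a-\eta)}{2a}\;\frac{\cosh(\pi\xi/2a)}{\cosh(\pi R/8a)}$$

is non-negative, and it is at least $A(a-\eta)$ on the vertical edges. By the maximum principle, $D+B\ge0$ in the rectangle. Divide by $a-\eta$ and let $\eta\to a$. For $|\xi|\le4r$ this gives

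$$v(\xi,a)\ge-CA\,e^{-3\pi R/(32a)}\ge-C\delta/r. \tag{A1}$$

Write $k(\zeta)=\sum_{n\ge1}a_n\zeta^n$. The $a_n$ are real, and $a_2\ge0$ by (10) at $\xi=0$. For $n\ge2$,

$$n\,a_n(4r)^{n-1}=\frac2\pi\int_0^\pi v(4re^{i\theta})\sin\big((n-1)\theta\big)\,d\theta .$$

By (A1), $v+C\delta/r$ is non-negative on this half-circle. Following Rogosinski [20], we use $|\sin(n-1)\theta|\le(n-1)\sin\theta$ and compare with the case $n=2$. The result is

$$n|a_n|(4r)^{n-1}\le(n-1)\big(8a_2r+C\delta/r\big),$$

and therefore

$$|a_n|r^n\le4^{2-n}\big(2a_2r^2+C\delta\big). \tag{A2}$$

Summing (A2) proves the first inequality of the lemma. Summing only the even terms with $n\ge4$ gives

$$-\operatorname{Re}k(ir)\ge a_2r^2-\tfrac1{15}\big(2a_2r^2+C\delta\big).$$

Hence $a_2r^2\le C(|k(ir)|+\delta)$. Finally, $|a_1|r\le|k(ir)|+\sum_{n\ge2}|a_n|r^n$. Together with (A2) this proves the second inequality. ∎

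## Appendix B. Insertions in a unitary evolution

Let $U_\nu(s,s')$ denote the propagator between two times. Expanding in Dyson series shows that $\mathcal M[\mathsf F\mathsf A]$ is the sum and integral of $(-i)^pi^q\mathsf A_{pq}(s;u)$ times

$$\operatorname{tr}_B\Big[U_\nu(t,s_1)X(s_1)\cdots X(s_p)U_\nu(s_p,0)\,(\bullet\otimes\rho)\,U_0(u_q,0)^\dagger X(u_q)\cdots X(u_1)U_0(t,u_1)^\dagger\Big].$$

A propagator stands between each two successive insertions. All propagators are unitary, so this map has diamond norm at most $\prod\|X(s_i)\|\prod\|X(u_j)\|$. Integration gives the first bound in (15).

For the second bound, take $N$ independent copies of the bath, coupled through $N^{-1/2}\sum_\alpha Y^{(\alpha)}(s)$. Their moment family is

$$\mathsf F_N=\exp\Big(\Phi_2+\sum_{n\ge3}N^{1-n/2}\Phi_n\Big).$$

By (14) it converges in norm to $e^{\Phi_2}$. The first bound holds for every $\mathsf F_N$, so it holds in the limit. ∎

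## Appendix C. Positivity for complex paths

Let $F$ be holomorphic and zero-free on $\mathbb B_R\times\mathbb B_R$, and positive definite on physical paths. Expand

$$F(-ix,i\tilde x)=\sum_{\alpha,\beta}c_{\alpha\beta}\,x^\alpha\tilde x^\beta$$

in multi-indices. The series converges absolutely throughout the domain, which is a complete Reinhardt domain.

Every finite principal block of $(c_{\alpha\beta})$ is a limit of matrices of finite differences of the kernel at real points. It is therefore positive semidefinite. Hence $\sum c_{\alpha\beta}x^\alpha\overline{x'}^{\,\beta}$ is a positive-definite kernel in complex $x,x'$. Its Cauchy–Schwarz inequality, together with the absence of zeros, is (P). ∎
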